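\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\IQ}{\iint_{\Omega_T}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Elliptic--parabolic problems without the structure condition]
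{Existence and nonexistence of weak solutions to elliptic--parabolic
problems without the structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy--Dirichlet problem for
\[
 \partial_t b(x,u)-\Div a(x,t,u,Du)+f(x,t,u,Du)=0,
\]
where $b(x,\cdot)$ is the gradient of a convex function and need not be
injective. The existence theory of Alt and Luckhaus assumes that $a$ and $f$
depend on $u$ only through $b(u)$. We show that this structure condition can
be dispensed with for scalar equations, but not for systems. In the scalar
case we construct weak solutions for Leray--Lions operators that are only
measurable in $(x,t)$, under a one-sided Lipschitz condition for $a$ along the
level sets of $b$. The term $f$ need not be monotone or Lipschitz. For
systems, we give in every bounded domain a semilinear example with two
components and bounded smooth nonlinearities that has no weak solution on any
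time interval. A second example has $f=0$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the solvability of elliptic--parabolic problems
\begin{equation}\label{eq:intro}
 \partial_t b(u)-\Div a(x,t,u,Du)+f(x,t,u,Du)=0
\end{equation}
for maps $u$ with values in $\R^N$, where $b$ is the gradient of a convex
function. The model case for $N=1$ is Richards' equation
\begin{equation}\label{eq:richards}
 \partial_t b(u)-\Div\big(K(x,t,u)(Du+e_n)\big)+f(x,t,u)=0
\end{equation}
for the pressure $u$ of water in a porous medium. The water content $b(u)$ is
constant once the medium is saturated. Hence the equation is elliptic in a
region that is not known in advance. For $N\geq2$, the class \eqref{eq:intro}
contains reaction--diffusion systems in which some of the species are in
quasi-steady equilibrium. In both situations the equation controls the time
derivative of $b(u)$, but not that of $u$. Approximate solutions may therefore
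oscillate in time within the level sets of $b$.

We briefly recall what is known about existence. Abstract equations with
monotone operators were treated by Grange and Mignot \cite{GM} and by
DiBenedetto and Showalter \cite{DS}. For coefficients that depend on the
solution, the basic result is due to Alt and Luckhaus \cite{AL}. It covers
equations and systems alike, but it requires $u$ to enter $a$ and $f$ only
through $b(u)$. This \emph{structure condition},
\begin{equation}\label{eq:structure}
 b(r)=b(s)\quad\Longrightarrow\quad
 a(\cdot,r,\xi)=a(\cdot,s,\xi)\ \text{ and }\ f(\cdot,r,\xi)=f(\cdot,s,\xi),
\end{equation}
makes the coefficients insensitive to the oscillations just described.

The question whether \eqref{eq:structure} is needed for existence goes back to
B\'enilan and Wittbold \cite{BW96,BW99}. In \cite{BW99} they removed it for
the one-dimensional equation
$\partial_t(u-1)_+=\partial_x^2u+\partial_xF(u)$ with locally Lipschitz $F$,
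by means of nonlinear semigroup theory. Ammar and Wittbold \cite{AmW} obtained
renormalized solutions of scalar equations
$\partial_tb(u)-\Div a(u,Du)=g(x,t)$ with integrable data by a monotone
approximation procedure. Their method was extended to equations with an
additional hyperbolic degeneracy by Andreianov, Bendahmane, Karlsen and Ouaro
\cite{ABKO}. Andreianov and Wittbold \cite{AnW} proved continuous dependence
and convergence of discretizations for
$\partial_tb(u)-\Delta u+\Div F(u)=g$ with Lipschitz $F$.

These results rest on the $L^1$-contraction principle for an operator that is
independent of time, cf.~\cite{Otto,CW}. That tool is not at hand if the
coefficients are only measurable in time, or if $f$ is a general function of
$(u,Du)$. Nor is it available for systems. Certain systems with a gradient
flow structure can be solved by variational arguments, see Rossi and Savar\'e
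\cite{RS}. To the best of our knowledge, it has remained open whether
\eqref{eq:structure} can be dropped for non-autonomous scalar equations of
Leray--Lions type, and whether it can be dropped from the theorem of Alt and
Luckhaus for systems.

Here we show that the two cases have opposite answers under one and the same
set of hypotheses. These consist of the Leray--Lions conditions and a
one-sided Lipschitz condition for $a$ along the level sets of $b$, which is
weaker than \eqref{eq:structure}. For $N=1$ a weak solution always exists, see
Theorem~\ref{thm:scalar}. For $N=2$ even local existence fails, and it does so
already for a semilinear system with bounded smooth nonlinearities and zero
data, see Theorem~\ref{thm:system}.

\section{Setting and main results}
\subsection{Notation and assumptions}
Let $\Omega\subset\R^n$, $n\geq1$, be open and bounded, let $0<T<\infty$, and
put $\Omega_T:=\Omega\times(0,T)$. We consider the problem
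\begin{equation}\label{eq:problem}
 \left\{
 \begin{array}{cl}
 \partial_tb(x,u)-\Div a(x,t,u,Du)+f(x,t,u,Du)=0&\text{in }\Omega_T,\\[3pt]
 u=0&\text{on }\partial\Omega\times(0,T),\\[3pt]
 b(x,u)=b(x,u_o)&\text{on }\Omega\times\{0\}.
 \end{array}\right.
\end{equation}
The maps $b\colon\Omega\times\R^N\to\R^N$,
$a\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ and
$f\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^N$ are Carath\'eodory functions.
We usually omit their arguments $x$ and $t$. Concerning $b$ and the measurable
initial datum $u_o$, we assume that
\begin{equation}\label{eq:b}
 \left\{
 \begin{array}{l}
 b(x,\cdot)\text{ is the gradient of a convex $C^1$-function, and }b(x,0)=0,\\[3pt]
 b(\cdot,r)\text{ is integrable over $\Omega$ for every }r\in\R^N,\\[3pt]
 b(u_o)\text{ and }B(u_o)\text{ are integrable over }\Omega,
 \end{array}\right.
\end{equation}
where $B(r):=\int_0^1(b(r)-b(sr))\cdot r\ds\geq0$. For $N=1$, the first
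condition just says that $b(x,\cdot)$ is continuous, nondecreasing and zero at
the origin. For $p\in(1,\infty)$, $p':=\frac p{p-1}$, constants $0<\nu\leq L$
and $0\leq G\in L^1(\Omega_T)$, we impose the Leray--Lions conditions
\begin{equation}\label{eq:LL}
 \left\{
 \begin{array}{l}
 |a(r,\xi)|+|f(r,\xi)|\leq L\big(|r|^{p-1}+|\xi|^{p-1}+G^{1/p'}\big),\\[3pt]
 a(r,\xi)\cdot\xi+f(r,\xi)\cdot r\geq\nu|\xi|^p-G^{1/p'}|r|-G,\\[3pt]
 \big(a(r,\xi)-a(r,\eta)\big)\cdot(\xi-\eta)>0\quad\text{for }\xi\neq\eta.
 \end{array}\right.
\end{equation}
In place of \eqref{eq:structure}, we suppose that whenever $b(x,r)=b(x,s)$,
\begin{equation}\label{eq:onesided}
 \big(a(r,\xi)-a(s,\eta)\big)\cdot(\xi-\eta)
 \geq-L|r-s|\big(G+|r|^p+|s|^p+|\xi|^p+|\eta|^p\big).
\end{equation}
Both \eqref{eq:LL} and \eqref{eq:onesided} are required for a.e.~$(x,t)$ and
all values of the other variables.

We write $X:=W^{1,p}_0(\Omega,\R^N)$ with the norm $\|Du\|_{L^p(\Omega)}$, and
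$V:=L^p(0,T;X)$. The pairing of $X'$ and $X$ is denoted by
$\langle\cdot,\cdot\rangle$. By \eqref{eq:LL}$_1$, the operator
\[
 A\colon V\to V',\qquad Au:=-\Div a(u,Du)+f(u,Du),
\]
is continuous and maps bounded sets to bounded sets.

\begin{definition}\label{def:solution}
Let $\U$ be the set of all $u\in V$ with
$|b(u)|,B(u)\in L^\infty(0,T;L^1(\Omega))$ for which there is $d\in V'$ such
that for a.e.~$t\in(0,T)$,
\begin{equation}\label{eq:U}
 \int_\Omega\big(b(u(t))-b(u_o)\big)\cdot\varphi\dx
 =\int_0^t\langle d(s),\varphi\rangle\ds
 \qquad\text{for all }\varphi\in X\cap L^\infty .
\end{equation}
We write $\partial_tb(u):=d$. A map $u\in\U$ is a \emph{weak solution} of
\eqref{eq:problem} if $\partial_tb(u)+Au=0$ in $V'$. For $N=1$, a function
$u\in\U$ is a \emph{subsolution} if
$\int_0^T\langle\partial_tb(u)+Au,\varphi\rangle\dt\leq0$ for all non-negative
$\varphi\in V$.
\end{definition}

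\subsection{Main results}
Our first result concerns scalar equations.

\begin{theorem}\label{thm:scalar}
Let $N=1$, and assume \eqref{eq:b}, \eqref{eq:LL} and \eqref{eq:onesided}.
Then \eqref{eq:problem} has a weak solution.
\end{theorem}

\begin{remark}
Inequalities like \eqref{eq:onesided} were used by Carrillo and Wittbold
\cite{CW} to prove uniqueness for autonomous equations. By monotonicity,
\eqref{eq:onesided} follows from \eqref{eq:structure}. After enlarging $L$, it
also follows from
\[
 |a(r,\xi)-a(s,\xi)|\leq c|r-s|^{\vartheta}
 \big(G^{1/p'}+|r|^{p-1}+|s|^{p-1}+|\xi|^{p-1}\big)
\]
with $\vartheta=1$. If the left-hand side of \eqref{eq:LL}$_3$ is at least
$\nu|\xi-\eta|^p$, then $\vartheta=1/p'$ suffices. In particular,
Theorem~\ref{thm:scalar} applies to \eqref{eq:richards} if $K$ is bounded,
uniformly elliptic, measurable in $(x,t)$ and uniformly Lipschitz in $u$, and
$f$ is any bounded Carath\'eodory function.

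We do not know whether \eqref{eq:onesided} can be omitted. The continuous
convection terms and integrable data that \cite{AmW} allows in the autonomous
case are not covered. Uniqueness fails under our assumptions already for
$b\equiv0$.
\end{remark}

The second result shows that Theorem~\ref{thm:scalar} has no counterpart for
systems. By $C^\infty_b$ we denote the smooth functions that are bounded
together with each of their derivatives.

\begin{theorem}\label{thm:system}
Let $p=2$, $b(u)=(u^1,0,\ldots,0)$ and $u_o=0$. In each of the following two
situations, problem \eqref{eq:problem} has no weak solution for any $T>0$.
\begin{enumerate}
\item[(i)] $\Omega$ is an arbitrary bounded connected open set, $N=2$, and
$u=(v,z)$ is required to solve
\begin{equation}\label{eq:example}
 \partial_tv-\Delta v=\varrho(x)\alpha(z),\qquad
 -\Delta z=\lambda_1\gamma(z)+g(t,v).
\end{equation}
Here $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$, and
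$\varrho,\alpha,\gamma,g\in C^\infty_b$ are suitable functions that do not
depend on $T$.
\item[(ii)] $\Omega=(0,1)$, $N=3$, $f=0$ and $a(x,t,r,\xi)=\xi+\Phi(x,t,r)$,
for a suitable $\Phi\in C^\infty_b$ that does not depend on $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both examples satisfy \eqref{eq:b}, \eqref{eq:LL} and \eqref{eq:onesided} with
a constant $G$. The first one violates \eqref{eq:structure} only through $f$,
and the second one only through $a$. Hence neither half of the structure
condition can be dropped for systems. If inhomogeneous data are admitted, as
in \cite{AL}, the examples can be made autonomous. One replaces $t$ and $x_i$
by new unknowns with $\partial_tw^0-\Delta w^0=1$ and
$\partial_tw^i-\Delta w^i=0$, whose initial and boundary values are $t$ and
$x_i$, respectively.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains auxiliary results, and each of the two
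remaining sections proves one of the theorems.

The proof of Theorem~\ref{thm:scalar} in Section~\ref{sec:scalar} is a variant
of Perron's method that needs no parabolic comparison principle. By time
discretization we construct approximate solutions above a given subsolution,
and we describe their oscillations by a Young measure. The main step is to
show that the upper end of its support is again a subsolution. For this
purpose we take the maximum of $k$ independent copies of the Young measure and
let $k\to\infty$. Products of Young measures are familiar from DiPerna's
theory of measure-valued solutions \cite{DiPerna}. In our setting the
variables $(x,t)$ do not have to be doubled, because $\partial_tb(u)$
annihilates all variations of $u$ within the level sets of $b$. This is why
measurable coefficients can be handled. Above a maximal subsolution there is
no room left for oscillations, and the theorem follows.

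Section~\ref{sec:system} is devoted to Theorem~\ref{thm:system}. For $v=0$,
the elliptic equation in \eqref{eq:example} has a continuum of solutions, and
each of them produces a nonzero source for $v$. For small $v\neq0$, the term
$g$ forces $z$ to switch rapidly between the two ends of this continuum. The
corresponding sources cancel, and $v$ cannot leave zero. This resembles
sliding motions for discontinuous ordinary differential equations
\cite{Filippov}, although all coefficients are smooth.

\section{Preliminaries}\label{sec:prelim}
In this section and the next one, $N=1$ and \eqref{eq:b}, \eqref{eq:LL} are in
force. For the whole paper we fix an odd function $\gamma\in C^\infty(\R)$
with
\begin{equation}\label{eq:gamma}
 0\leq\gamma'\leq1,\quad\gamma(s)=s\text{ on }[0,1],\quad
 \gamma(s)<s\text{ on }(1,\infty),\quad\gamma'=0\text{ on }[2,\infty).
\end{equation}
Note that $|\gamma|\leq2$. We use $\gamma_M(s):=M\gamma(s/M)$ as a smooth
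truncation.

\subsection{Technical lemmas}
If $\Sigma(x,r)$ is a Carath\'eodory function that is nondecreasing in $r$, we
define the Stieltjes integral
$B_\Sigma(x,r):=\int_0^r\Sigma(x,s)\,\mathrm{d}b(x,s)$. The choice
$\Sigma(x,r)=r$ gives $B$. For all $r,s\in\R$ we have
\begin{equation}\label{eq:convex}
 \big(b(r)-b(s)\big)\Sigma(s)\leq B_\Sigma(r)-B_\Sigma(s)
 \leq\big(b(r)-b(s)\big)\Sigma(r).
\end{equation}
Thus $B_\Sigma$ is constant on the level sets of $b$, and
$|B_\Sigma(r)-B_\Sigma(s)|\leq\|\Sigma\|_\infty|b(r)-b(s)|$ if $\Sigma$ is
bounded. Moreover,
\begin{equation}\label{eq:equi}
 |b(x,r)|\leq\tfrac1RB(x,r)+|b(x,R)|+|b(x,-R)|\qquad\text{for all }R>0 .
\end{equation}
Hence $b(u_m)$ is uniformly integrable whenever $B(u_m)$ is bounded in $L^1$.

We call a pair $(\varphi,\sigma)$ \emph{admissible} if it has the following
two properties.
\begin{itemize}
\item For some $l\geq0$, the function $\sigma\in C^1(\R\times\R^l)$ is
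bounded, has a bounded gradient, and is nondecreasing in its first variable.
\item Either $0\leq\varphi\in C_0^\infty(\Omega)$, or $\varphi\equiv1$ and
$\sigma(0,0)=0$.
\end{itemize}
Then $(z,v)\mapsto\varphi\sigma(z,v)$ maps $V\times V^l$ continuously into
$V$, and bounded sets into bounded sets. A \emph{multiplier} is a function
$\Sigma(x,r)=\varphi(x)\sigma(r,v(x))$ with an admissible pair and a
time-independent $v\in X^l$. The next lemma is a version of the chain rule in
\cite{AL,Otto,CW}.

\begin{lemma}\label{lem:chain}
Let $z\in\U$, let $\Sigma$ be a multiplier, and let
$0\leq\zeta\in C^\infty_0(0,T)$. Then
\[
 \int_0^T\zeta\,\langle\partial_tb(z),\Sigma(z)\rangle\dt
 =-\IQ\zeta'B_\Sigma(z)\dx\dt .
\]
\end{lemma}

\begin{proof}
Put $d_h(t):=\frac1h\int_t^{t+h}\partial_tb(z)\ds$. By \eqref{eq:U} and
\eqref{eq:convex}, for a.e.~$t\in(0,T-h)$,
\[
 \big\langle d_h(t),\Sigma(z(t))\big\rangle
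 \leq\int_\Omega\frac{B_\Sigma(z(t+h))-B_\Sigma(z(t))}h\dx
 \leq\big\langle d_h(t),\Sigma(z(t+h))\big\rangle .
\]
We multiply by $\zeta(t)$, integrate, and let $h\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $u\in\U$ and $\chi\in V$. If $b(u+\eps\chi)=b(u)$ a.e.~in $\Omega_T$ for
some constant $\eps>0$, then $\langle\partial_tb(u)(t),\chi(t)\rangle=0$ for
a.e.~$t$.
\end{lemma}

\begin{proof}
The function $z:=u+\eps\chi$ belongs to $\U$, with
$\partial_tb(z)=\partial_tb(u)$ and $B_\Sigma(z)=B_\Sigma(u)$ for every
multiplier. Lemma~\ref{lem:chain} with $\Sigma=\gamma_M$ therefore gives
$\langle\partial_tb(u),\gamma_M(z)-\gamma_M(u)\rangle=0$ for a.e.~$t$. Now let
$M\to\infty$.
\end{proof}

\subsection{Young measures}
A Young measure is a weakly measurable family
$\mu=(\mu_{x,t})_{(x,t)\in\Omega_T}$ of probability measures on
$\R\times\R^n$. For an integrand $g$ we write
\[
 \mu[g](x,t):=\int g(x,t,r,\xi)\,\mathrm{d}\mu_{x,t}(r,\xi).
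\]
The same notation is used for the product $\mu^{\otimes k}$, formed at fixed
$(x,t)$, with the variables $(r_i,\xi_i)$, $i=1,\ldots,k$. We need the
standard compactness and lower semicontinuity theorem, see \cite{Valadier}.

\begin{lemma}\label{lem:young}
Let $\mu^m$ be Young measures with
$\sup_m\IQ\mu^m[|r|^p+|\xi|^p]\dx\dt<\infty$. Then there are a subsequence and
a Young measure $\mu$ such that
\[
 \IQ\mu[g]\dx\dt\leq\liminf_{m\to\infty}\IQ\mu^m[g]\dx\dt
\]
for every Carath\'eodory function $g$ whose negative part $g_-$ is uniformly
integrable, in the sense that
$\sup_m\IQ\mu^m[g_-\mathbf 1_{\{g_->R\}}]\dx\dt\to0$ as $R\to\infty$. If
$|g|$ is uniformly integrable, then $\mu^m[g]\wto\mu[g]$ weakly in
$L^1(\Omega_T)$.
\end{lemma}

We call $g$ \emph{subcritical} if
$|g|\leq H+H^{1/p'}(|r|+|\xi|)+H^{1/p}(|r|+|\xi|)^{p-1}$ for some
$0\leq H\in L^1(\Omega_T)$. By H\"older's inequality, subcritical integrands
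are uniformly integrable.

If $\mu^m$ is the Dirac mass at $(u_m,Du_m)$ for a bounded sequence $(u_m)$ in
$V$, we say that the subsequence \emph{generates} $\mu$. Its weak limit is
then $\mu[r]$. The following consequence of Lemma~\ref{lem:young} will be used
several times.

\begin{remark}\label{rem:copies}
Let $(u_m)$ generate $\mu$, let $\theta\in C^1(\R^k\times\R^l)$ have a bounded
gradient, and let $v\in V^l$. Suppose that $\varphi\in C_0^\infty(\Omega)$, or
that $\varphi\equiv1$ and $\theta(0,0)=0$. The functions
$\varphi\theta(u_{m_1},\ldots,u_{m_k},v)$ are bounded in $V$. If the indices
tend to infinity one after the other, their iterated weak limit is
$\varphi\,\mu^{\otimes k}[\theta(r_1,\ldots,r_k,v)]$. Hence this function
belongs to $V$. Its gradient is given by the chain rule under the integral,
with $Dr_i$ replaced by $\xi_i$.
\end{remark}

The compactness of $b(u_m)$ is well known in many forms, see \cite{AL,ACM}. In
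the short proof below, the sequence is compared with its own time averages, to
which Rellich's theorem applies. A comparison of this kind is used for
variational solutions in \cite[Section~4.4]{SSSS}. The conclusion by means of
Young measures is as in \cite{ACM}.

\begin{lemma}\label{lem:compact}
Let $u_m\wto u$ in $V$ generate $\mu$, let
$\|B(u_m)\|_{L^\infty(0,T;L^1(\Omega))}\leq K$, and let $d_m\wto d$ in $V'$.
Suppose that for a.e.~$t$,
\begin{equation}\label{eq:almostU}
 \int_\Omega\big(b(u_m(t))-b(u_o)\big)\varphi\dx
 =\int_0^{\vartheta_m(t)}\langle d_m,\varphi\rangle\ds
 \qquad\text{for all }\varphi\in X\cap L^\infty,
\end{equation}
where $\vartheta_m(t)\in[0,T]$ and $|\vartheta_m(t)-t|\leq h_m\to0$. Then
$b(u_m)\to b(u)$ in $L^1(\Omega_T)$. Moreover, $u\in\U$ with
$\partial_tb(u)=d$ and $\|B(u)\|_{L^\infty(0,T;L^1(\Omega))}\leq K$.
\end{lemma}

\begin{proof}
Put $z_m:=\arctan u_m$ and $z:=\mu[\arctan r]$. We divide $(0,T)$ into
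intervals of equal length $\tau$ and denote by $P_\tau$ the operator that
averages over each of them. By \eqref{eq:almostU},
\[
 \Big|\IQ b(u_m)(z_m-P_\tau z_m)\dx\dt\Big|
 =\Big|\IQ\big(b(u_m)-P_\tau b(u_m)\big)z_m\dx\dt\Big|
 \leq c(\tau+2h_m)^{1/p}.
\]
The functions $P_\tau z_m$ are uniformly bounded, and they converge to
$P_\tau z$ in measure by Rellich's theorem. Since $b(u_m)$ is uniformly
integrable by \eqref{eq:equi}, we may let $m\to\infty$ and then
$\tau\downarrow0$. The result is
\[
 0=\IQ\big(\mu[b(r)\arctan r]-\mu[b(r)]z\big)\dx\dt .
\]
The integrand equals
$\frac12\mu^{\otimes2}[(b(r_1)-b(r_2))(\arctan r_1-\arctan r_2)]\geq0$. Hence
$b(x,r)$ is $\mu_{x,t}$-a.e.~constant for a.e.~$(x,t)$. As the level sets of
$b(x,\cdot)$ are closed intervals, the constant is $b(u)$.
Lemma~\ref{lem:young}, applied to $|b(r)-b(u)|$, gives the convergence in
$L^1$. Applied to $\mathbf 1_I(t)B(r)$ for intervals $I$, it gives the bound
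for $B(u)=\mu[B(r)]$. Finally, $b(u_m(t))\to b(u(t))$ in $L^1(\Omega)$ for
a.e.~$t$ along a subsequence, so \eqref{eq:almostU} yields \eqref{eq:U}.
\end{proof}

\subsection{An elliptic problem}
For an interval $I\subset(0,T)$, let $a_I,f_I,G_I$ be the means of $a,f,G$
over $t\in I$. They satisfy \eqref{eq:LL}. We denote the corresponding
operator by $A_I\colon X\to X'$. By Poincar\'e's and Young's inequalities,
\begin{equation}\label{eq:coercive}
 \langle A_Iu,u\rangle\geq\tfrac\nu2\|u\|_X^p-c\int_\Omega G_I\dx .
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $e\in X'$, and let $y$ be measurable with $B(y)\in L^1(\Omega)$. There is
$u\in X$ with $B(u)\in L^1(\Omega)$ such that
\begin{equation}\label{eq:elliptic}
 \frac1{|I|}\int_\Omega\big(b(u)-b(y)\big)\varphi\dx
 +\langle A_Iu,\varphi\rangle=\langle e,\varphi\rangle
 \qquad\text{for all }\varphi\in X\cap L^\infty
\end{equation}
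and
\begin{equation}\label{eq:elliptic-energy}
 \frac1{|I|}\int_\Omega\big(B(u)-B(y)\big)\dx+\langle A_Iu,u\rangle
 \leq\langle e,u\rangle .
\end{equation}
If $\psi\in X$ with $B(\psi)\in L^1(\Omega)$ satisfies \eqref{eq:elliptic}
with ``$\leq$'' for all $\varphi\geq0$, then $u$ can be chosen with
$u\geq\psi$.
\end{lemma}

\begin{proof}
If no $\psi$ is given, let $\widetilde A:=A_I$. Otherwise we truncate as in
\cite{DH} and set
\[
 \widetilde Au:=-\Div a_I(u\vee\psi,Du)+f_I\big(u\vee\psi,D(u\vee\psi)\big),
 \qquad u\vee\psi:=\max\{u,\psi\}.
\]
By \eqref{eq:LL}, this operator is bounded and satisfies
$\langle\widetilde Au,u\rangle\geq\frac\nu4\|u\|_X^p-c$, where $c$ depends on
$\psi$. Suppose that $u_j\wto u$ in $X$ and
$\limsup_j\langle\widetilde Au_j,u_j-u\rangle\leq0$. By Rellich's theorem, the
lower order term does not contribute to this limit. Strict monotonicity then
gives $Du_j\to Du$ a.e.~along a subsequence, see \cite{LL}. Since $Du=D\psi$
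a.e.~on $\{u=\psi\}$, also $D(u_j\vee\psi)\to D(u\vee\psi)$ a.e. Hence
$\widetilde Au_j\wto\widetilde Au$, and $\widetilde A$ is of type (M).

Let $b_M:=\gamma_M\circ b$, and let $B_M\leq B$ be the associated function.
Bounded coercive operators of type (M) on a separable reflexive space are
surjective \cite[Section~II.2]{Showalter}. Adding the completely continuous
term $b_M(u)/|I|$ preserves these properties. So there is $u_M\in X$ with
\[
 \tfrac1{|I|}\big(b_M(u_M)-b_M(y)\big)+\widetilde Au_M=e .
\]
By \eqref{eq:convex}, we have
\begin{equation}\label{eq:fatou}
 \big(b_M(u_M)-b_M(y)\big)u_M\geq B_M(u_M)-B(y).
\end{equation}
Testing with $u_M$ shows that $u_M$ is bounded in $X$ and $B_M(u_M)$ is
bounded in $L^1$. Along a subsequence, $u_M\to u$ weakly in $X$ and a.e., and
$\widetilde Au_M\wto\chi$ in $X'$. Moreover, $b_M(u_M)\to b(u)$ in $L^1$ by
\eqref{eq:equi} for $b_M$. Thus \eqref{eq:elliptic} holds with $\chi$ in place
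of $A_Iu$. By \eqref{eq:fatou} and Fatou's lemma, $B(u)$ and $(b(u)-b(y))u$
are integrable, and
\[
 \limsup_{M\to\infty}\langle\widetilde Au_M-e,u_M\rangle
 \leq-\frac1{|I|}\int_\Omega\big(b(u)-b(y)\big)u\dx=\langle\chi-e,u\rangle .
\]
For the last identity we test the limit equation with $\gamma_R(u)$ and let
$R\to\infty$. It follows that $\chi=\widetilde Au$. So \eqref{eq:elliptic}
and, by \eqref{eq:convex}, also \eqref{eq:elliptic-energy} hold for
$\widetilde A$.

If $\psi$ is given, we subtract the equation for $u$ from the inequality for
$\psi$ and test with $\varphi=\min\{(\psi-u)_+,1\}$. The terms with $f_I$
cancel, and the term with $b$ is non-negative. Therefore
\[
 \int_{\{0<\psi-u<1\}}\big(a_I(\psi,D\psi)-a_I(\psi,Du)\big)\cdot
 D(\psi-u)\dx\leq0 .
\]
Hence $D\varphi=0$ and $u\geq\psi$, so that $\widetilde Au=A_Iu$.
\end{proof}

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}
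We work with sequences $(u_m)$ that satisfy
\begin{equation}\label{eq:entropy}
 \limsup_{m\to\infty}\bigg(\int_0^T\zeta\,\langle Au_m,\Sigma(u_m)\rangle\dt
 -\IQ\zeta'B_\Sigma(u_m)\dx\dt\bigg)\leq0
\end{equation}
for every $0\leq\zeta\in C_0^\infty(0,T)$ and for suitable multipliers
$\Sigma$. The proof rests on two propositions.

\begin{proposition}\label{prop:approx}
There is a constant $K$, depending only on the data, and a sequence
$u_m\wto u$ in $V$ with the following properties. The sequence generates a
Young measure $\mu$, the limit $u$ belongs to $\U$, we have $b(u_m)\to b(u)$
in $L^1(\Omega_T)$, and \eqref{eq:entropy} holds for every multiplier.
Furthermore, $\|u_m\|_V\leq K$ and
\begin{equation}\label{eq:bounds}
 \|\partial_tb(u)\|_{V'}\leq K,\qquad
 \|B(u)\|_{L^\infty(0,T;L^1(\Omega))}\leq K .
\end{equation}
Given any subsolution $\psi$, the sequence can be chosen, with the same $K$,
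such that $\mu_{x,t}$ is concentrated on $\{r\geq\psi(x,t)\}$ for
a.e.~$(x,t)$.
\end{proposition}

\begin{proposition}\label{prop:envelope}
Assume \eqref{eq:onesided}. Let $u_m\wto u$ in $V$ generate $\mu$, where
$u\in\U$ and $b(u_m)\to b(u)$ in $L^1(\Omega_T)$. Suppose that
\eqref{eq:entropy} holds for every multiplier with $\sigma\geq0$. Let
$\bar u(x,t)$ be the essential supremum of $r$ with respect to $\mu_{x,t}$.
Then $\bar u$ is a subsolution with $b(\bar u)=b(u)$, and
\[
 \|\bar u\|_V^p\leq c_*\E,\qquad\text{where }\
 \E:=\sup_m\|u_m\|_V^p+\|G\|_{L^1(\Omega_T)}
\]
and $c_*=c_*(p,\nu,L,\Omega)$.
\end{proposition}

The first proposition is proved in Section~\ref{sec:approx}, and the second
one in Sections~\ref{sec:ym}--\ref{sec:limit}.

\subsection{Approximate solutions above a subsolution}\label{sec:approx}
For $0<s<h<T/2$ let $t_0:=0$ and $t_j:=s+(j-1)h$ for $j\geq1$. Let $J$ be the
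largest index with $t_J<T$, and put $I_j:=(t_{j-1},t_j]$.

Let $\psi$ be a subsolution, extended by zero for $t\geq T$. We define
$\psi_h:=\psi(t_j)$ on $I_j$ for $j\geq1$. By Fubini's theorem,
\[
 \frac1h\int_0^h\|\psi_h-\psi\|_V^p\ds
 =\frac1h\int_0^h\|\psi(\cdot+s)-\psi\|_V^p\ds\to0
 \qquad\text{as }h\downarrow0 .
\]
Hence we can choose $s=s(h)$ such that $\psi_h\to\psi$ in $V$. We can also
arrange that at the times $t=t_1,\ldots,t_J$ we have $\psi(t)\in X$ and
$B(\psi(t))\in L^1(\Omega)$, and \eqref{eq:U} holds for $\psi$. With the
convention $\psi(t_0):=u_o$, integrating the subsolution inequality over $I_j$
gives
\begin{equation}\label{eq:discrete-sub}
 \frac{b(\psi(t_j))-b(\psi(t_{j-1}))}{|I_j|}+A_{I_j}\psi(t_j)
 \leq e_j:=\frac1{|I_j|}\int_{I_j}(A\psi_h-A\psi)\dt
\end{equation}
for $j=1,\ldots,J$. Since $A$ is continuous,
\begin{equation}\label{eq:error}
 \sum_{j=1}^J|I_j|\,\|e_j\|_{X'}^{p'}\leq\|A\psi_h-A\psi\|_{V'}^{p'}\to0 .
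\end{equation}
We only use values of $h$ for which this sum is at most $1$. If no subsolution
is given, we take $s=h/2$ and $e_j=0$, and we ignore the statements about
$\psi$.

Starting from $u^0:=u_o$, we obtain $u^j$ from Lemma~\ref{lem:elliptic} with
$I=I_j$, $y=u^{j-1}$ and $e=e_j$. If $u^{j-1}\geq\psi(t_{j-1})$, then
\eqref{eq:discrete-sub} allows us to choose $u^j\geq\psi(t_j)$. By induction
this holds for all $j\leq J$. On $I_j$, $j\leq J$, we set
\[
 u_h:=u^j,\qquad d_h:=e_j-A_{I_j}u^j,\qquad\vartheta_h:=t_j,
\]
and on $(t_J,T)$ we set $u_h:=u^J$, $d_h:=0$ and $\vartheta_h:=t_J$. Then
\eqref{eq:almostU} holds. We sum \eqref{eq:elliptic-energy} over $j$ and use
\eqref{eq:coercive} and \eqref{eq:error}. Since $T-t_J\leq|I_J|$, this yields
\[
 \|B(u_h)\|_{L^\infty(0,T;L^1(\Omega))}+\|u_h\|_V^p
 \leq c\big(1+\|B(u_o)\|_{L^1(\Omega)}+\|G\|_{L^1(\Omega_T)}\big).
\]
By \eqref{eq:LL}$_1$, also $\|d_h\|_{V'}$ is bounded independently of $h$ and
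$\psi$. We choose $h_m\downarrow0$ such that $d_{h_m}$ converges weakly and
$u_m:=u_{h_m}$ generates a Young measure $\mu$. Lemma~\ref{lem:compact} shows
that the weak limit $u$ lies in $\U$, that $b(u_m)\to b(u)$ in $L^1$, and that
\eqref{eq:bounds} holds. Moreover, $(\psi-u_m)_+\to0$ in $L^1(\Omega_T)$, so
that $\mu[(\psi-r)_+]=0$.

It remains to verify \eqref{eq:entropy}. We test the $j$-th equation with
$|I_j|\zeta(t_j)\Sigma(u^j)$, use \eqref{eq:convex}, and sum by parts. For
small $h$ there are no boundary terms. With $\zeta_h:=\zeta\circ\vartheta_h$,
we obtain
\begin{align*}
 \int_0^T\zeta_h\langle Au_h,\Sigma(u_h)\rangle\dt
 &-\IQ\frac{\zeta(\vartheta_h+h)-\zeta(\vartheta_h)}h\,B_\Sigma(u_h)\dx\dt\\
 &\leq\sum_{j=1}^J|I_j|\zeta(t_j)\langle e_j,\Sigma(u^j)\rangle .
\end{align*}
The right-hand side tends to zero by \eqref{eq:error}. The two weights on the
left converge uniformly to $\zeta$ and $\zeta'$, and the factors next to them
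are bounded in $L^1$. This proves Proposition~\ref{prop:approx}.

\subsection{An inequality for the Young measure}\label{sec:ym}
We turn to Proposition~\ref{prop:envelope} and abbreviate $d:=\partial_tb(u)$.
Since $b(u_m)\to b(u)$ in $L^1$, we have
\begin{equation}\label{eq:level}
 b(x,r)=b(x,u(x,t))\qquad\mu_{x,t}\text{-a.e., for a.e.~}(x,t).
\end{equation}
Let $r_-\leq r_+$ be the possibly infinite endpoints of this level set. As
$u=\mu[r]$,
\[
 \mu[|r-u|]=2\mu[(r-u)_+]=2\mu[(u-r)_+]\leq2\min\{r_+-u,\,u-r_-\}.
\]
Therefore Lemma~\ref{lem:flat} shows that for every constant $C>0$,
\begin{equation}\label{eq:flat}
 \chi\in V,\quad|\chi|\leq C\mu[|r-u|]\qquad\Longrightarrow\qquad
 \langle d(t),\chi(t)\rangle=0\ \text{ for a.e.~}t .
\end{equation}

For an admissible pair $(\varphi,\sigma)$ with $\sigma\geq0$ and for
$v\in V^l$, we introduce the integrand
\[
 \LL^{\varphi,\sigma,v}(r,\xi):=
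 a(r,\xi)\cdot\big(\varphi\,\partial_r\sigma\,\xi
 +\varphi\,\partial_v\sigma\,Dv+\sigma D\varphi\big)+f(r,\xi)\,\varphi\sigma,
\]
where $\sigma$ and its derivatives are evaluated at $(r,v(x,t))$. We claim
that
\begin{equation}\label{eq:ym}
 \IQ\zeta\,\mu\big[\LL^{\varphi,\sigma,v}\big]\dx\dt
 \leq-\int_0^T\zeta\,\langle d,\varphi\sigma(u,v)\rangle\dt
\end{equation}
for every $0\leq\zeta\in L^\infty(0,T)$.

Suppose first that $v\in X^l$, that $\zeta\in C_0^\infty(0,T)$, and that
$\partial_r\sigma=0$ for $|r|\geq2M$. Since
$a(r,\xi)\cdot\xi\geq a(r,0)\cdot\xi$, the negative part of
$\LL^{\varphi,\sigma,v}$ is subcritical. Moreover,
$B_\Sigma(u_m)\to B_\Sigma(u)$ in $L^1$. So \eqref{eq:ym} follows from
\eqref{eq:entropy}, Lemma~\ref{lem:young} and Lemma~\ref{lem:chain}. For
general $\sigma$, we apply this to $\sigma(\gamma_M(r),v)$ and let
$M\to\infty$. Dominated convergence applies, because
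$\mu[|r|^p+|\xi|^p]\in L^1(\Omega_T)$.

For fixed $v\in X^l$, we have thus proved an inequality between two integrable
functions of $t$ that holds a.e. Hence \eqref{eq:ym} is true for bounded
$\zeta\geq0$ and for step functions $v\colon(0,T)\to X^l$. These are dense in
$V^l$, and both sides of \eqref{eq:ym} are continuous in $v\in V^l$. This
proves the claim.

\subsection{The maximum of independent copies}
From now on we use admissible pairs of the form $(\varphi,S(r-v))$ with
$S\geq0$ and a single $v\in V$. For them we write
\[
 \LL(r,\xi):=\varphi S'(r-v)\,a(r,\xi)\cdot(\xi-Dv)
 +S(r-v)\big(a(r,\xi)\cdot D\varphi+f(r,\xi)\varphi\big).
\]
Fix $k\geq2$ and $\delta>0$, and let
\[
 \pi_i(r_1,\ldots,r_k):=\frac{e^{r_i/\delta}}{\sum_{j=1}^ke^{r_j/\delta}},
 \qquad\text{so that}\qquad
 \sum_{j=1}^k\partial_j\pi_i\,\xi_j
 =\frac1\delta\sum_{j=1}^k\pi_i\pi_j(\xi_i-\xi_j).
\]
We abbreviate $a_i:=a(r_i,\xi_i)$, $S_i:=S(r_i-v)$ and
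$\LL_i:=\LL(r_i,\xi_i)$.

The function $\sigma=\pi_1(r_1,\ldots,r_k)S(r_1-v)$ is non-negative and
nondecreasing in $r_1$, and $(\varphi,\sigma)$ is admissible. We use it in
\eqref{eq:ym} with the parameters $(u_{m_2},\ldots,u_{m_k},v)$, and we let
$m_2,\ldots,m_k$ tend to infinity one after the other. After integration with
respect to $(r_1,\xi_1)$, the integrand on the left-hand side is bounded by
$H+H^{1/p'}\sum_{j\geq2}|\xi_j|$ for some $H\in L^1(\Omega_T)$. So it is
subcritical at each step. Together with Remark~\ref{rem:copies}, this gives
\begin{equation}\label{eq:one-copy}
 \IQ\zeta\,\mu^{\otimes k}\Big[\pi_1\LL_1
 +\frac\varphi\delta\sum_{j=1}^k\pi_1\pi_jS_1a_1\cdot(\xi_1-\xi_j)\Big]\dx\dt
 \leq-\int_0^T\zeta\,\langle d,\varphi S(u-v)\Pi\rangle\dt,
\end{equation}
where $\Pi:=\mu^{\otimes(k-1)}[\pi_1(u,r_2,\ldots,r_k)]$. Since $\pi_1$ is
Lipschitz and $\pi_1(u,\ldots,u)=\frac1k$, we have
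$|\Pi-\frac1k|\leq C\mu[|r-u|]$. By \eqref{eq:flat} with
$\chi=\varphi S(u-v)(\Pi-\frac1k)$, we may replace $\Pi$ by $\frac1k$.

The measure $\mu^{\otimes k}$ is symmetric. Hence \eqref{eq:one-copy} holds
with any index $i$ in place of $1$. Summing over $i$, we find that
\begin{equation}\label{eq:sum}
 \IQ\zeta\,\mu^{\otimes k}\Big[\sum_{i=1}^k\pi_i\LL_i+\varphi R_\delta\Big]\dx\dt
 \leq-\int_0^T\zeta\,\langle d,\varphi S(u-v)\rangle\dt,
\end{equation}
where
\[
 R_\delta:=\frac1{2\delta}\sum_{i,j=1}^k\pi_i\pi_j\,
 (S_ia_i-S_ja_j)\cdot(\xi_i-\xi_j).
\]
We split $S_ia_i-S_ja_j=S_i(a_i-a_j)+(S_i-S_j)a_j$. By \eqref{eq:level},
condition \eqref{eq:onesided} applies to the first part. For the second part
we use that $S$ is Lipschitz. Since $\pi_i\pi_j\leq e^{-|r_i-r_j|/\delta}$, we
arrive at
\[
 R_\delta\geq-c\sum_{i,j=1}^k\frac{|r_i-r_j|}\delta\,e^{-|r_i-r_j|/\delta}
 \big(G+|r_i|^p+|r_j|^p+|\xi_i|^p+|\xi_j|^p\big)
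\]
with $c$ independent of $\delta$. The integral of the right-hand side tends to
zero as $\delta\downarrow0$ by dominated convergence.

As $\delta\downarrow0$, the weights $\pi_i$ converge pointwise to the uniform
distribution $(\pi_i^0)$ on the set of indices at which $r_i$ is maximal. We
define a Young measure $\mu_k$ by
\[
 \mu_k[g]:=\mu^{\otimes k}\Big[\sum_{i=1}^k\pi_i^0\,g(r_i,\xi_i)\Big]
 =\mu[w_kg],\qquad
 w_k(r):=k\,\mu^{\otimes(k-1)}\big[\pi_1^0(r,r_2,\ldots,r_k)\big].
\]
The density $w_k$ is nondecreasing in $r$, with $0\leq w_k\leq k$ and
$\mu[w_k]=1$. In the limit $\delta\downarrow0$, inequality \eqref{eq:sum}
yields
\begin{equation}\label{eq:mu-k}
 \IQ\zeta\,\mu_k[\LL]\dx\dt
 \leq-\int_0^T\zeta\,\langle d,\varphi S(u-v)\rangle\dt .
\end{equation}

We also need to know that $\mu_k$ retains the gradient structure. Let
$\theta\in C^1(\R)$ have a bounded derivative and satisfy $\theta(0)=0$. The
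function $\delta\log\big(\frac1k\sum_ie^{r_i/\delta}\big)$ has the partial
derivatives $\pi_i$, is bounded in modulus by $\max_i|r_i|$, and tends to
$\max_ir_i$ as $\delta\downarrow0$. We apply Remark~\ref{rem:copies} to its
composition with $\theta$ and let $\delta\downarrow0$. By dominated
convergence,
\begin{equation}\label{eq:gradient}
 \mu_k[\theta(r)]\in V\qquad\text{with}\qquad
 D\mu_k[\theta(r)]=\mu_k[\theta'(r)\xi].
\end{equation}

\subsection{An energy estimate independent of the number of copies}
The quantity $\E_k:=\IQ\mu_k[|\xi|^p]\dx\dt$ is finite, since $w_k\leq k$. Our
aim is to bound it in terms of $\E$ alone.

We use \eqref{eq:gradient} with $\theta(r)=\int_0^{|r|}p\min\{s,M\}^{p-1}\ds$,
apply Poincar\'e's inequality in $W^{1,1}_0(\Omega)$, and let $M\to\infty$.
This gives $\IQ\mu_k[|r|^p]\dx\dt\leq c\IQ\mu_k[|r|^{p-1}|\xi|]\dx\dt$. By
H\"older's inequality,
\begin{equation}\label{eq:poincare}
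 \IQ\mu_k[|r|^p]\dx\dt\leq c(p,\Omega)\,\E_k .
\end{equation}

In \eqref{eq:mu-k} we now take $\zeta\equiv1$, $\varphi\equiv1$, $v=u_m$, and
a function $S$ that vanishes on $(-\infty,0]$ and satisfies $0\leq S'\leq1$.
As $m\to\infty$, we have $S(u-u_m)\wto\mu[S(u-r)]$ in $V$. So the right-hand
side tends to zero by \eqref{eq:flat}. The integrand on the left is a
subcritical function of $(u_m,Du_m)$. We pass to the limit, and afterwards we
let $S'$ tend to $1$ pointwise on $(0,\infty)$. Writing $(r,\xi)$ for the
variables of $\mu_k$ and $(s,\eta)$ for those of $\mu$, we obtain
\[
 \IQ(\mu_k\otimes\mu)\Big[\mathbf 1_{\{r>s\}}
 \big(a(r,\xi)\cdot(\xi-\eta)+f(r,\xi)(r-s)\big)\Big]\dx\dt\leq0 .
\]
By \eqref{eq:LL}, H\"older's inequality and \eqref{eq:poincare}, it follows
that
\[
 \IQ(\mu_k\otimes\mu)\big[\mathbf 1_{\{r>s\}}|\xi|^p\big]\dx\dt
 \leq c\big(\E+\E^{1/p'}\E_k^{1/p}+\E^{1/p}\E_k^{1/p'}\big).
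\]
For the complementary set we use the monotonicity of $w_k$. It implies
$w_k(r)\,\mu(\{s\geq r\})\leq\mu[w_k]=1$, and therefore
\[
 \IQ(\mu_k\otimes\mu)\big[\mathbf 1_{\{r\leq s\}}|\xi|^p\big]\dx\dt
 \leq\IQ\mu[|\xi|^p]\dx\dt\leq\E .
\]
Adding the last two estimates and applying Young's inequality, we conclude
that
\begin{equation}\label{eq:energy}
 \E_k\leq c_*\E\qquad\text{for all }k\geq2 .
\end{equation}

\subsection{The upper envelope is a subsolution}\label{sec:limit}
The functions $\mu_k[r]=\mu^{\otimes k}[\max_ir_i]$ increase to $\bar u$ as
$k\to\infty$. Their gradients are $\mu_k[\xi]$ by \eqref{eq:gradient}. Hence
\eqref{eq:energy} and Jensen's inequality give
\[
 \bar u\in V,\qquad\|\bar u\|_V^p\leq c_*\E,\qquad
 \mu_k[\xi]\wto D\bar u\ \text{ in }L^p(\Omega_T,\R^n).
\]
By \eqref{eq:level} and the continuity of $b$, we have $b(\bar u)=b(u)$. So
$\bar u\in\U$ and $\partial_tb(\bar u)=d$.

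In view of \eqref{eq:poincare} and \eqref{eq:energy}, a subsequence of
$(\mu_k)$ has a limit $\bar\mu$ in the sense of Lemma~\ref{lem:young}. Since
$\mu_k[|r-\bar u|]=\bar u-\mu_k[r]\to0$ in $L^1$, the measure $\bar\mu$ is
concentrated on $\{r=\bar u\}$. Moreover, $\bar\mu[\xi]=D\bar u$.

To identify $\bar\mu$, we use a steep bounded test function, in the spirit of
Boccardo and Murat \cite{BM}. In \eqref{eq:mu-k} we choose
$0\leq\varphi\in C_0^\infty(\Omega)$, $v=\bar u$ and
$S(s)=1+\frac12\gamma(2\lambda s)$ with $\lambda>0$. Then
$0\leq1-S(u-\bar u)\leq\lambda(\bar u-u)$. By Lemma~\ref{lem:flat}, we may
replace $S(u-\bar u)$ by $1$ on the right-hand side. On the left we have
\[
 a(r,\xi)\cdot(\xi-D\bar u)\geq a(r,D\bar u)\cdot(\xi-D\bar u),
\]
and $S'(r-\bar u)=0$ for $|r-\bar u|\geq1/\lambda$. Thus the negative part of
$\LL$ is subcritical. Letting $k\to\infty$, we get
\begin{align}
 \lambda\IQ\zeta\varphi\,&\bar\mu\big[a(\bar u,\xi)\cdot(\xi-D\bar u)\big]\dx\dt
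 \label{eq:final}\\
 &+\IQ\zeta\,\bar\mu\big[a(\bar u,\xi)\cdot D\varphi+f(\bar u,\xi)\varphi\big]\dx\dt
 \leq-\int_0^T\zeta\,\langle d,\varphi\rangle\dt .\nonumber
\end{align}
Because $\bar\mu[\xi]=D\bar u$, the first integral equals
\[
 \IQ\zeta\varphi\,\bar\mu\big[(a(\bar u,\xi)-a(\bar u,D\bar u))\cdot
 (\xi-D\bar u)\big]\dx\dt\geq0 .
\]
As $\lambda$ is arbitrary, it vanishes for all $\zeta$ and $\varphi$. By
strict monotonicity, $\bar\mu$ is the Dirac mass at $(\bar u,D\bar u)$. Now
\eqref{eq:final} reads $\int_0^T\zeta\langle d+A\bar u,\varphi\rangle\dt\leq0$.
Finite sums of the products $\zeta\varphi$ are dense in the cone of
non-negative elements of $V$. Hence $\bar u$ is a subsolution, and
Proposition~\ref{prop:envelope} is proved.

\subsection{A maximal subsolution solves the problem}
Let $K$ be the constant from Proposition~\ref{prop:approx}. We denote by
$\mathcal S$ the set of all subsolutions $\psi$ that satisfy the bounds
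\eqref{eq:bounds} and
$\|\psi\|_V^p\leq c_*(K^p+\|G\|_{L^1(\Omega_T)})$. For every sequence provided
by Proposition~\ref{prop:approx}, the envelope $\bar u$ belongs to
$\mathcal S$ by Proposition~\ref{prop:envelope}. In particular, there is some
$\psi_1\in\mathcal S$. We recursively choose $\psi_{j+1}\in\mathcal S$ with
$\psi_{j+1}\geq\psi_j$ and
\[
 \IQ\psi_{j+1}\dx\dt\geq
 \sup\Big\{\IQ\widetilde\psi\dx\dt:\ \widetilde\psi\in\mathcal S,\
 \widetilde\psi\geq\psi_j\Big\}-\frac1j .
\]
The sequence $(\psi_j)$ converges to a function $\psi$, weakly in $V$ and
strongly in $L^p(\Omega_T)$. A subsequence generates a Young measure that is
concentrated on $\{r=\psi\}$. By Lemma~\ref{lem:compact}, we have $\psi\in\U$
and $b(\psi_j)\to b(\psi)$ in $L^1$ along a further subsequence.
Lemma~\ref{lem:chain} shows that the subsolutions $\psi_j$ satisfy
\eqref{eq:entropy} whenever $\sigma\geq0$. Therefore $\psi$ is a subsolution
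by Proposition~\ref{prop:envelope}. The bounds that define $\mathcal S$ pass
to the limit, so $\psi\in\mathcal S$. By the choice of the $\psi_j$, the only
element of $\mathcal S$ above $\psi$ is $\psi$ itself.

Finally, let $(u_m)$ be the sequence from Proposition~\ref{prop:approx} for
this $\psi$. Its Young measure $\mu$ is concentrated on
$\{\psi\leq r\leq\bar u\}$, and $\bar u\in\mathcal S$. By maximality,
$\bar u=\psi$. Thus $\mu$ is concentrated on $\{r=\psi\}$.

Consider the reflected data $-b(-r)$, $-a(-r,-\xi)$, $-f(-r,-\xi)$ and $-u_o$.
They satisfy \eqref{eq:b}, \eqref{eq:LL} and \eqref{eq:onesided}. If $\Sigma$
is a multiplier, then so is $-\Sigma(x,-r)$. Since $(u_m)$ satisfies
\eqref{eq:entropy} for multipliers of either sign, the sequence $(-u_m)$
fulfills the hypotheses of Proposition~\ref{prop:envelope} for the reflected
problem. Its envelope is $-\psi$, which is therefore a subsolution of that
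problem. This means that $\partial_tb(\psi)+A\psi\geq0$. Consequently $\psi$
is a weak solution of \eqref{eq:problem}, and the proof of
Theorem~\ref{thm:scalar} is complete.

\section{Proof of Theorem \ref{thm:system}}\label{sec:system}
Restricting a solution to a shorter time interval gives a solution, so we may
assume that $T\leq1$. We write $\|\cdot\|_\infty$ for the norm of
$L^\infty(\Omega)$ and $e^{t\Delta}$ for the Dirichlet heat semigroup of
$\Omega$.

For $t>0$, the operator $e^{t\Delta}$ is a contraction on $L^\infty(\Omega)$,
is compact on $L^2(\Omega)$, and maps $L^2(\Omega)$ boundedly into
$L^\infty(\Omega)$. Hence it is compact on $L^\infty(\Omega)$. The operator
$(-\Delta)^{-1}$ is bounded on $L^\infty(\Omega)$ by the maximum principle. It
differs from $e^{s\Delta}(-\Delta)^{-1}$ by $\int_0^se^{t\Delta}\dt$, which
has norm at most $s$. So $(-\Delta)^{-1}$ is compact on $L^\infty(\Omega)$ as
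well.

\subsection{A feedback that keeps the heat equation at rest}
Both examples are based on the following lemma.

\begin{lemma}\label{lem:trap}
Let $\omega$ be measurable with $0<\omega\leq1$ a.e.~in $\Omega$, let
$\varrho\in C_0^\infty(\Omega)$ with $|\varrho|\leq1$, and let $\eps>0$. There
is $g\in C^\infty_b(\R^2)$ with $|g|\leq\eps$ and $g(\cdot,0)=0$ that has the
following property. Let $T\leq1$, let $F$ be measurable on $\Omega_T$ with
$|F|\leq1$, and put $v(t):=\int_0^te^{(t-s)\Delta}F(s)\ds$. Suppose that for
a.e.~$t\in(0,T)$ and both signs,
\begin{equation}\label{eq:feedback}
 \pm\int_\Omega\omega\,g(t,v(t))\dx>0\quad\Longrightarrow\quad
 F(t)=\pm\varrho .
\end{equation}
Then $v=0$ and $F=0$ a.e.~in $\Omega_T$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closure in $L^\infty(\Omega)$ of the set of all values
$v(t)$, where $t\leq1$ and $F$ ranges over all functions with $|F|\leq1$. With
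$v:=0$ for negative times, we have $\|v(t)\|_\infty\leq1$ and
$\|v(t)-e^{s\Delta}v(t-s)\|_\infty\leq s$ for every $s>0$. Hence $\mathcal K$
is compact. Each $v$ is continuous in time with values in $L^2(\Omega)$, and
therefore also with values in $L^\infty(\Omega)$.

Put $r_j:=4^{-j}$ for $j\geq1$. Choose $\chi\in C^\infty(\R,[0,1])$ with
$\chi(s)=0$ for $|s|\leq\frac12$ and $\chi(s)=1$ for $|s|\geq\frac34$. The
functional $w\mapsto\int_\Omega\omega\chi(w/r_j)\dx$ is continuous on
$L^\infty(\Omega)$, and it is positive if $\|w\|_\infty\geq r_j$. By
compactness there is $m_j>0$ such that
\[
 \int_\Omega\omega\,\chi(w/r_j)\dx\geq m_j
 \qquad\text{for all }w\in\mathcal K\text{ with }\|w\|_\infty\geq r_j .
\]
Next we choose $\Lambda_j\in2\pi\N$ with
$\pi(1+\|\Delta\varrho\|_\infty)/\Lambda_j\leq r_j/4$, and we define
\[
 g(t,s):=\sum_{j=1}^\infty\kappa_j\,\chi(s/r_j)\sin(\Lambda_jt).
\]
The numbers $\kappa_j>0$ are chosen recursively, and so small that the $j$-th
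term has $C^j$-norm at most $2^{-j}\eps$ and that
\begin{equation}\label{eq:kappa}
 |\Omega|\sum_{i>j}\kappa_i<\tfrac14\kappa_jm_jr_j
 \qquad\text{for all }j .
\end{equation}
Then $g\in C_b^\infty(\R^2)$, $|g|\leq\eps$ and $g(\cdot,0)=0$.

Assume that \eqref{eq:feedback} holds and that $v\neq0$. Since $v(0)=0$, there
are an index $j$ and times $t_1<t_2$ such that
\[
 \|v(t_1)\|_\infty=r_j,\qquad\|v(t_2)\|_\infty=2r_j,\qquad
 r_j\leq\|v(t)\|_\infty\leq2r_j\ \text{ on }[t_1,t_2].
\]
On this interval, the terms of $g(t,v(t))$ with index $i<j$ vanish. If in
addition $|\sin(\Lambda_jt)|\geq r_j/4$, then \eqref{eq:kappa} shows that the
integral in \eqref{eq:feedback} has the sign $q(t):=\sgn\sin(\Lambda_jt)$. The
remaining times form a set of measure at most
$\frac2\pi\arcsin(r_j/4)\leq r_j/4$. Outside of this set we have
$F(t)=q(t)\varrho$ for a.e.~$t\in[t_1,t_2]$. Therefore
\[
 \|v(t_2)\|_\infty\leq r_j+\frac{r_j}2
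 +\Big\|\int_{t_1}^{t_2}q(s)e^{(t_2-s)\Delta}\varrho\ds\Big\|_\infty .
\]
The primitive $Q(t):=\int_{t_1}^tq\ds$ satisfies $|Q|\leq\pi/\Lambda_j$.
Integration by parts turns the last integral into
\[
 Q(t_2)\varrho+\int_{t_1}^{t_2}Q(s)e^{(t_2-s)\Delta}\Delta\varrho\ds,
\]
whose norm is at most $r_j/4$. Thus $2r_j\leq\frac74r_j$, which is absurd. We
conclude that $v=0$, and hence $F=\partial_tv-\Delta v=0$.
\end{proof}

\subsection{The semilinear system}
We prove part (i). As $\Omega$ is connected, the eigenvalue $\lambda_1$ is
simple. Let $\omega$ be the positive eigenfunction with $\|\omega\|_\infty=1$.
We fix $\varrho\in C^\infty_0(\Omega,[0,1])$ with $\varrho\neq0$ and put
$\beta:=\frac13\min_{\spt\varrho}\omega\in(0,\frac13]$. Then we choose
$\alpha\in C^\infty(\R,[-1,1])$ such that
\begin{equation}\label{eq:alpha}
 \alpha(s)=\pm1\ \text{ for }\pm s\geq\beta,\qquad
 \alpha(s)=0\ \text{ only for }s=\beta/2 .
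\end{equation}
The function $\gamma$ is the one from \eqref{eq:gamma}.

For $e\in L^\infty(\Omega)$, consider the solutions $z\in W^{1,2}_0(\Omega)$
of
\begin{equation}\label{eq:z}
 -\Delta z=\lambda_1\gamma(z)+e .
\end{equation}
If $e=0$, then
\[
 \lambda_1\int_\Omega z^2\dx\leq\int_\Omega|Dz|^2\dx
 =\lambda_1\int_\Omega\gamma(z)z\dx\leq\lambda_1\int_\Omega z^2\dx .
\]
Equality holds throughout, so $z=\theta\omega$ with $|\theta|\leq1$. Since
$\gamma$ is bounded and $(-\Delta)^{-1}$ is compact on $L^\infty(\Omega)$,
every sequence of solutions with $\|e\|_\infty\to0$ has a subsequence that
converges uniformly to a solution with $e=0$. Hence there is $\eps>0$ such
that every solution of \eqref{eq:z} with $\|e\|_\infty\leq\eps$ satisfies
\begin{equation}\label{eq:close}
 \|z-\theta\omega\|_\infty\leq\beta\qquad\text{for some }\theta\in[-1,1].
\end{equation}
Testing \eqref{eq:z} with $\omega$ gives
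\[
 \lambda_1\int_\Omega\big(z-\gamma(z)\big)\omega\dx=\int_\Omega e\omega\dx .
\]
Suppose that $\|e\|_\infty\leq\eps$ and that the right-hand side is positive.
Then $z>1$ on a set of positive measure, and \eqref{eq:close} forces
$\theta\geq1-\beta\geq\frac23$. On $\spt\varrho$ we obtain
$z\geq\frac23\cdot3\beta-\beta=\beta$. As $\gamma$ is odd, the case of a
negative right-hand side is symmetric. In view of \eqref{eq:alpha}, we have
shown that
\begin{equation}\label{eq:switch}
 \|e\|_\infty\leq\eps,\quad\pm\int_\Omega e\omega\dx>0
 \qquad\Longrightarrow\qquad\varrho\,\alpha(z)=\pm\varrho .
\end{equation}

Let $g$ be given by Lemma~\ref{lem:trap} for these $\omega$, $\varrho$ and
$\eps$, and suppose that $(v,z)$ is a weak solution of \eqref{eq:example} with
zero data. Then $v$ is the unique weak solution of the heat equation with the
source $F:=\varrho\alpha(z)$, so it is given by Duhamel's formula. For
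a.e.~$t$, the function $z(t)$ solves \eqref{eq:z} with $e=g(t,v(t))$. By
\eqref{eq:switch}, condition \eqref{eq:feedback} is satisfied.
Lemma~\ref{lem:trap} yields $v=0$ and $\varrho\alpha(z)=0$.

Since $g(t,0)=0$, it follows that $z(t)=\theta(t)\omega$ for a.e.~$t$. By
\eqref{eq:alpha}, we then have $\theta(t)\omega=\beta/2$ on the nonempty open
set $\{\varrho>0\}$. So $\omega$ is constant there, which contradicts
$-\Delta\omega=\lambda_1\omega>0$. This proves part (i).

\subsection{The system in divergence form}
For part (ii), let $\Omega=(0,1)$ and $u=(v,y,z)$. We fix the following
functions.
\begin{itemize}
\item A function $\eta\in C^\infty(\R,[-1,1])$ that equals $1$ on
$(-\infty,\frac13]$, satisfies $\eta(1-x)=-\eta(x)$, and vanishes only at
$\frac12$. In particular, $\int_0^1\eta\dx=0$.
\item A function $\ell\in C_0^\infty(0,\frac13)$ with $\int_0^1\ell\dx=1$.
\item Nonzero functions $\varrho_1,\varrho_2\in C_0^\infty(0,\frac13)$ with
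disjoint supports and $|\varrho_i'|\leq1$.
\item A function $\alpha\in C^\infty(\R,[-1,1])$ with $\alpha(s)=\pm1$ for
$\pm s\geq1$.
\end{itemize}
Let $g$ be given by Lemma~\ref{lem:trap} for $\omega=\eta^2$,
$\varrho=\varrho_1'$ and $\eps=1$, and put $M:=4\|\ell\|_\infty+2$. We
consider the system
\begin{equation}\label{eq:div-example}
 \left\{
 \begin{aligned}
 \partial_tv&=\partial_x\Big(\partial_xv+\varrho_1\,\alpha(z/x)
   +\varrho_2\big(1-\alpha(z/x)^2\big)\Big),\\
 0&=\partial_x\Big(\partial_xy-\ell\,\gamma(z/x)-\eta\,g(t,v)\Big),\\
 0&=\partial_x\Big(\partial_xz-\eta'\,\gamma_M(y)\Big).
 \end{aligned}\right.
\end{equation}
The supports of $\ell,\varrho_1,\varrho_2$ avoid $x=0$, and $\alpha'$ and
$\gamma'$ have compact support. Hence \eqref{eq:div-example} has the form
stated in (ii) with $\Phi\in C_b^\infty$.

Suppose that $(v,y,z)$ is a weak solution with zero data, and fix a time at
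which the last two equations hold. The function
$H:=\ell\gamma(z/x)+\eta g(t,v)$ satisfies $|H|\leq M/2$. The second equation
and the boundary conditions give $\partial_xy=H-\int_0^1H\dx$. Thus
$|y|\leq M$ and $\gamma_M(y)=y$. By the third equation,
$\partial_xz=\theta+\eta'y$ with the constant
\[
 \theta=-\int_0^1\eta'y\dx=\int_0^1\eta\,\partial_xy\dx=\int_0^1\eta H\dx .
\]
On $(0,\frac13)$ we have $\eta=1$, and therefore $z=\theta x$ there. Inserting
this into $H$, we obtain
\begin{equation}\label{eq:theta}
 \theta-\gamma(\theta)=\int_0^1\eta^2g(t,v)\dx .
\end{equation}
The first equation in \eqref{eq:div-example} now reads
$\partial_tv-\partial_x^2v=F$ with
\[
 F=\varrho_1'\,\alpha(\theta)+\varrho_2'\big(1-\alpha(\theta)^2\big).
\]
Since $\varrho_1$ and $\varrho_2$ have disjoint supports, we have $|F|\leq1$,
and $F(t)$ is never the zero function. If the integral in \eqref{eq:theta} is
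positive, then $\theta>1$ and $F(t)=\varrho_1'$. If it is negative, then
$\theta<-1$ and $F(t)=-\varrho_1'$. So \eqref{eq:feedback} holds, and
Lemma~\ref{lem:trap} gives $F=0$. This contradiction completes the proof of
Theorem~\ref{thm:system}.

\end{document}
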